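\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,stmaryrd,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{unnumberedtheorem}{Theorem}
\newtheorem{warning}{Warning}

\begin{document}
\title[Wronskians and Selmer ranks of symmetric powers]{Wronskians in division towers and Selmer ranks of symmetric powers}
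\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a non-CM elliptic curve over a number field $F$, with good ordinary reduction above an odd prime $p$. We determine the Iwasawa rank of the Selmer group of $\Sym^kV_pE(j)$ over $F(E[p^\infty])$ for every $k$ and every twist $j$ outside a central strip whose width is independent of $k$. The rank is the one predicted by the Bloch--Kato conjecture, so the dimension formula in that conjecture holds asymptotically along the division tower. Inside the strip, the error is bounded independently of $k$. The proof is a Wronskian argument over the noncommutative Iwasawa algebra. It requires a semistability property of global units, which we deduce from the algebraic independence of $p$-adic logarithms. A proof of this independence was recently announced by OpenAI, and our theorems rest on it. When $F(E[p])$ is quadratic the strip is empty, and we obtain Harris's cotorsion conjecture for an infinite family of curves at $p=3$.
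\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $E$ be an elliptic curve over a number field $F$, without complex multiplication over $\overline F$. Let $p$ be an odd prime, and suppose that the reduction of $E$ above $p$ is good and ordinary. Write $T=T_pE$, $V=T\otimes\Q_p$ and
$$
F_n=F(E[p^n]),\qquad F_\infty=\bigcup_nF_n,\qquad G=\Gal(F_\infty/F_1),\qquad r=\tfrac12[F_1:\Q].
$$
By Serre's theorem \cite{Ser68}, $G$ is open in $1+pM_2(\Z_p)$, so $[F_n:\Q]$ has order of magnitude $p^{4n}$. The Iwasawa algebra of $G$ is a Noetherian domain, and finitely generated modules over it have an integer rank. The inverse limit $M$ of the semi-local units at $p$ has rank $2r$. The kernel $H\subset M$ of the global reciprocity map, which is the contribution of the global units, has rank $r$.

At each prime $u\mid p$ of $F_\infty$, the formal group of $E$ defines a line $V_u^+\subset V$. We regard $M\otimes\Sym^kT$ as the binary forms of degree $k$ with coefficients in $M$. Let $\Fil^m$ consist of the forms whose component at every $u$ is divisible by $(V_u^+)^m$. This condition has corank $2rm$, while the forms with coefficients in $H$ have rank $r(k+1)$. One therefore expects an intersection of rank zero as soon as $2m\geq k+1$. We prove this up to a shift which does not depend on $k$, using the following statement.
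\begin{quote}
\textbf{(Log)} Logarithms $\log_p\alpha_1,\dots,\log_p\alpha_s$ of non-zero algebraic numbers in $\Qb_p$ which are linearly independent over $\Q$ are algebraically independent over $\Q$.
\end{quote}
This was known as the weak $p$-adic Schanuel conjecture. OpenAI announced a proof in December 2026 \cite[Theorem~1.1]{OAI26}; we take the formulation from \cite[Section~3]{Shi26}. That proof is a recent preprint which we have not checked, so we display (Log) as a hypothesis. It enters only through Lemma~\ref{logs}.

\begin{unnumberedtheorem}[Theorem~\ref{wronskian}]
Assume \textup{(Log)}. If $2m\geq k+r$, then $(H\otimes\Sym^kT)\cap\Fil^m$ has rank zero.
\end{unnumberedtheorem}

The proof differentiates forms. A derivative lowers the order of vanishing by one. Since ranks are integers, after at most $r-1$ derivatives the forms obtained span, generically, a constant submodule $H'\subset H$ (Lemma~\ref{osculating}). We then compare their degree with their total order of vanishing. This is the Wronskian argument behind Cartan's second main theorem \cite{Car33} and the solution of Kolchin's problem in \cite{CC83}. Wronskians were also used by Berger \cite{Ber05} to compute local universal norms. In our setting the coefficient ring is noncommutative, it acts on the variables, and the points $V_u^+$ form an infinite set without isolated points. We therefore replace determinants by Hilbert functions, and we count zeros by a Noetherian argument modulo $p$ (Lemma~\ref{jets}).

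The count is useful only if $H'$ has enough local components: they must span a module of rank at least $2\rk H'$. We prove this semistability in Proposition~\ref{semistable}. Specializing generic $p$-adic logarithms to archimedean ones, as in the classical deduction of Leopoldt's conjecture from (Log) \cite{EKW84,Jau85}, reduces it to the fact that a suitable complex conjugation moves every line $V_u^+$.

For the arithmetic application, let $k\geq1$ and $j\in\Z$, and put
$$
W=\Sym^kV(j),\qquad w=-k-2j,\qquad e(W)=\tfrac12\max\bigl(0,\min(-w-1,\,k+1)\bigr).
$$
Here $w$ is the weight of $W$, and $w=-1$ is the centre of the functional equation. For $w\neq-1$, the Bloch--Kato conjecture \cite{BK90} predicts that $H^1_f(F_n,W)$ has dimension $e(W)[F_n:\Q]$. In particular, it should vanish for $w\geq0$. Let $X(W)$ be the Pontryagin dual of Greenberg's Selmer group of $W$ over $F_\infty$ (Section~\ref{control}). Its expected rank is $e(W)[F_1:\Q]$ for all $w$. This is the analogue for $F_\infty$ of Greenberg's corank conjecture \cite{Gre89}. For $W=V$ it is the cotorsion conjecture of Harris \cite{Har79} and Coates--Howson \cite{CH01}.

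\begin{unnumberedtheorem}[Theorem~\ref{main}]
Assume \textup{(Log)}. There is an integer $s(W)$ with $0\leq s(W)\leq r^2$ such that
\begin{align*}
\rk X(W)&=e(W)[F_1:\Q]+s(W),\\
\dim_{\Q_p}H^1_f(F_n,W)&=e(W)[F_n:\Q]+s(W)[F_n:F_1]+O(p^{3n}).
\end{align*}
Moreover, $s(W)=0$ whenever $|w+1|\geq r-1$.
\end{unnumberedtheorem}

The expected rank was known for $|w+1|\geq k+1$. In that range the condition at $p$ is either empty or total, and the rank follows from the weak Leopoldt theorem for $F_\infty$; see \cite{OV03}. This leaves $k$ twists of $\Sym^kV$, and the theorem settles all but at most $r-1$ of them. For these $k$ twists and general $E$, we know of no earlier bound on $s(W)$ better than linear in $k$, even granting (Log).

The weak Leopoldt theorem also underlies the bounds for $H^2$ of Coates--Kim \cite{CK10} and Zehavi \cite{Zeh26}, which involve no filtration at $p$. Automorphic methods \cite{NT23,AHTW26} give exact vanishing of adjoint Selmer groups, but only over totally real and CM fields, and $F_n$ is neither for large $n$. For $W=V$, cotorsion is known when it holds over the cyclotomic extension of $F_1$ with $\mu$-invariant zero \cite{CH01}. Corollary~\ref{small} gives new cases, with no hypothesis on $\mu$ or on modularity.

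We do not prove that $s(W)=0$ inside the strip $|w+1|\leq r-2$. In particular, Harris's conjecture remains open for $r>1$.

Section~\ref{units} establishes semistability, Section~\ref{estimate} contains the Wronskian estimate, and Section~\ref{selmer} converts it into Selmer ranks.

\section{Global units and ordinary lines}\label{units}
We introduce $M$ and $H$ and relate them to the finite layers $F_n$. We then use (Log) at each layer to show that $H$ meets any submodule defined by local conditions in at most half of its rank.

\subsection{Setup}
Let $S$ be a finite set of places of $F$ which includes the infinite places, the divisors of $p$ and the primes of bad reduction. Put $G_n=\Gal(F_\infty/F_n)$ and $g_n=[F_n:F_1]$. Implied constants are independent of $n$. Since $\mu_{p^\infty}\subset F_\infty$, every finite place has an infinite decomposition group. Hence $F_n$ has $O(p^{3n})$ finite primes above $S$.

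Let $L$ be the unramified quadratic extension of $\Q_p$, with ring of integers $\cO$, and let $\Lambda=\cO\llbracket G\rrbracket$. A subscript $L$ denotes extension of scalars to $L$. Both $\Lambda$ and $\Lambda/p\Lambda$ are Noetherian local domains of finite global dimension. For a finitely generated $\Lambda$-module $N$, we use the following facts.
\begin{enumerate}[(R1)]
\item We have $\dim(N_{G_n})_L=g_n\rk N+O(p^{3n})$. This is Harris's theorem, in the form of \cite[Theorem~2.1]{BLLS14}.
\item If $N$ has no $p$-torsion, then $\rk N$ is the rank of $N/pN$ over $\Lambda/p\Lambda$.
\item If $R$ is a free $\cO$-module of rank $d$ with a continuous $G$-action, then $N\otimes_\cO R$, with the diagonal action, has rank $d\rk N$.
\end{enumerate}
Both (R2) and (R3) follow from a finite free resolution of $N$. We also use Lazard's comparison with Lie algebra cohomology \cite{Laz65}. It implies that for a closed subgroup $\Gamma\subset G$ and a finite-dimensional $p$-adic representation $W$ of $\Gamma$,
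\begin{equation}\label{lazard}
\dim H^i(\Gamma,W)\leq6\dim W.
\end{equation}
Likewise, $H_i(\Gamma,\Z_p)$ is finitely generated of rank at most $6$.

Let $U_n=\prod_{u\mid p}U_{n,u}$ be the product of the groups of principal units of the completions of $F_n$ above $p$. For $n\leq\infty$, let $\fX_n$ be the Galois group of the maximal abelian pro-$p$ extension of $F_n$ unramified outside $S$. By class field theory,
\begin{equation}\label{cft}
\fX_{n,L}=U_{n,L}/B_n\qquad(n<\infty),
\end{equation}
where $B_n$ is the span of the global units. Define $M$ and $\fX$ to be the quotients of $(\varprojlim U_n)\otimes\cO$ and $\fX_\infty\otimes\cO$ by their $p$-power torsion. Let $H$ be the kernel of the reciprocity map $M\to\fX$.

Let $\Omega$ be the profinite set of primes of $F_\infty$ above $p$. For $u\in\Omega$, the action on $V/V_u^+$ is unramified of infinite order, so $F_{\infty,u}$ contains the unramified $\Z_p$-extension of $\Q_p$. Thus $\varprojlim U_{n,u}$ is the maximal abelian pro-$p$ quotient of the absolute Galois group of $F_{\infty,u}$. Denote by $M_u$ the $\cO$-span of its image in $M$. The module $\varprojlim U_n$ is a finite sum of modules induced from these local ones, so the $M_u$ generate $M$ topologically.

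\begin{lemma}\label{layers}
The modules $M$ and $\fX$ are finitely generated, $\rk M=2r$, and the cokernel of $M\to\fX$ has rank zero. If $N\subset M$ is a submodule, then the span $N_n$ of its image in $U_{n,L}$ satisfies
$$
\dim N_n=g_n\rk N+O(p^{3n}).
$$
\end{lemma}
\begin{proof}
The Hochschild--Serre spectral sequence gives an exact sequence
$$
H_2(G_n,\Z_p)\longrightarrow(\fX_\infty)_{G_n}\longrightarrow\fX_n\longrightarrow H_1(G_n,\Z_p)\longrightarrow0.
$$
There is a similar sequence at each prime $u\mid p$ of $F_n$, with the decomposition group in place of $G_n$ and the pro-$p$ completion of $F_{n,u}^\times$ in place of $\fX_n$. Taking $n=1$, Nakayama's lemma gives finite generation.

The outer terms have rank at most $6$, and there are $O(p^{3n})$ primes $u$. So the maps
$$
(M_{G_n})_L\longrightarrow U_{n,L},\qquad(\fX_{G_n})_L\longrightarrow\fX_{n,L}
$$
have kernels and cokernels of dimension $O(p^{3n})$. As $\dim U_{n,L}=2rg_n$, the two assertions about ranks follow from (R1) and \eqref{cft}. Finally, $N_n$ is a quotient of $(N_{G_n})_L$, and $M_n/N_n$ is a quotient of $((M/N)_{G_n})_L$. Applying (R1) to $N$ and $M/N$ bounds $\dim N_n$ from above and from below.
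\end{proof}

A locally constant function $f:\Omega\to\cO$ acts on $U_n\otimes\cO$ for large $n$, multiplying the component at $u$ by $f(u)$. This commutes with norms, so $f$ acts on $M$. By $p$-adic continuity we obtain an action of the ring $C(\Omega,\cO)$ of continuous functions. It satisfies $g(fa)=(gf)(ga)$ for $g\in G$, and $f$ acts on $M_u$ as $f(u)$.

Choose a basis $x,y$ of $T\otimes\cO$ such that the reduction of $y$ spans a line which is not defined over $\mathbf F_p$. Then $V_{u,L}^+$ is spanned by $x-\phi(u)y$ for a unique $\phi(u)\in\cO$. Since $V_{gu}^+=gV_u^+$, the function $\phi$ is continuous, and its reduction modulo $p^t$ is $G_t$-invariant. For the same reason, the ring
$$
\cA=C(\phi(\Omega),\cO)\subset C(\Omega,\cO)
$$
of continuous functions of $\phi$ is stable under $G$.

\subsection{Logarithms and complex conjugation}
Fix an embedding $\iota:\Qb\to\Qb_p$. By a complex conjugation we mean an element of $\Gal(\Qb/\Q)$ induced by conjugation under some embedding $\Qb\to\C$.

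\begin{lemma}\label{logs}
Assume \textup{(Log)}. Let $K$ be a number field and let $c$ be a complex conjugation. Let $\cI=\Hom(K,\Qb)$ be partitioned into blocks $\cI_b$ in such a way that $\tau$ and $c\tau$ never lie in the same block. Let $B\subset\Qb_p^{\,\cI}$ be the span of the vectors $(\log_p\iota\tau\varepsilon)_\tau$ for $\varepsilon\in\cO_K^\times$. Then $\dim B=\frac12[K:\Q]-1$, and
$$
\dim(Y\cap B)\leq\tfrac12\dim Y
$$
for every subspace of the form $Y=\bigoplus_bY_b$ with $Y_b\subset\Qb_p^{\,\cI_b}$.
\end{lemma}
\begin{proof}
The field $K$ is totally imaginary, because $c\tau\neq\tau$ for all $\tau$. Let $\varepsilon_1,\dots,\varepsilon_q$ be fundamental units of $K$, where $q=\frac12[K:\Q]-1$. Let $\eta_1,\dots,\eta_s$ be fundamental units of the Galois closure of $K$ in $\Qb$. Write $\tau\varepsilon_i=\prod_l\eta_l^{a(i,\tau,l)}$ up to a root of unity, and consider the matrix of integral linear forms
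$$
A(t)=\Bigl(\sum_la(i,\tau,l)\,t_l\Bigr)_{i,\tau}.
$$
At $t^{(p)}=(\log_p\iota\eta_l)_l$, its rows span $B$. A unit with logarithm zero is a root of unity, so the coordinates of $t^{(p)}$ are linearly independent over $\Q$. By (Log), $t^{(p)}$ lies over the generic point of $\mathbf A^s_\Q$.

Now embed $\Qb$ in $\C$ so as to induce $c$, and put $t^{(\infty)}=(\log|\eta_l|)_l$. The rows of $A(t^{(\infty)})$ are $c$-invariant functions on $\cI$, and they are independent by Dirichlet's theorem. So the open set $\mathcal U\subset\mathbf A^s_\Q$ on which $A$ has rank $q$ is non-empty. It contains $t^{(p)}$, which gives $\dim B=q$.

Given $Y$, put $h=\dim(Y\cap B)$. In the product of $\mathcal U$ with the Grassmannians of subspaces of dimensions $\dim Y_b$, consider the locus where the row space of $A$ meets the sum of these subspaces in dimension at least $h$. It is closed and defined over $\Q$. Its image in $\mathcal U$ is closed and contains the generic point, so it contains $t^{(\infty)}$. We obtain a space $Y'=\bigoplus_bY'_b\subset\C^\cI$ with $\dim Y'=\dim Y$, whose subspace of $c$-invariant vectors has dimension at least $h$.

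Order $\cI$ so that $\tau$ and $c\tau$ are always adjacent. The leading index of a non-zero vector is the largest element of its support, and the dimension of a subspace is its number of leading indices. Let $f\in Y'$ be $c$-invariant with leading index $\tau$, so that $c\tau$ immediately precedes $\tau$. The component of $f$ in the block of $c\tau$ lies in $Y'$. Its leading index is $c\tau$, because $\tau$ is in another block. Hence $Y'$ has at least $2h$ leading indices.
\end{proof}

\begin{warning}
The condition on the blocks cannot be dropped. If $K$ is a CM field and the blocks are the pairs $\{\tau,c\tau\}$, then the space $Y$ of all $c$-invariant vectors contains $B$ as a hyperplane. Our blocks will be defined by the values of $\phi$, so we must check that $\phi$ separates conjugate embeddings.
\end{warning}

For an embedding $\tau:F_\infty\to\Qb$, let $u(\tau)\in\Omega$ be the prime induced by $\iota\tau$.

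\begin{lemma}\label{odd}
There are a complex conjugation $c$ and an integer $t\geq1$ such that $\phi(u(\tau))\not\equiv\phi(u(c\tau))\pmod{p^t}$ for every $\tau:F_\infty\to\Qb$.
\end{lemma}
\begin{proof}
The set of embeddings is compact, so it suffices to find $c$ such that $V^+_{u(\tau)}\neq V^+_{u(c\tau)}$ for all $\tau$. For $\sigma:F\to\Qb$, put $V_\sigma=V_p(E^\sigma)$, and let $\ell_\sigma\subset V_\sigma$ be the line of the formal group at $\iota$. An extension $\tau$ of $\sigma$ identifies $(V,V^+_{u(\tau)})$ with $(V_\sigma,\ell_\sigma)$. So we need the map $c:V_\sigma\to V_{c\sigma}$ to satisfy $c\ell_\sigma\neq\ell_{c\sigma}$ for each of the finitely many $\sigma$.

Fix a complex conjugation $c_0$, and let $\Gamma$ be the absolute Galois group of the Galois closure of $F$ in $\Qb$. Suppose that no $c=h^{-1}c_0h$ with $h\in\Gamma$ works. Then the finitely many closed sets
$$
\{h\in\Gamma:\ c_0h\ell_\sigma=h\ell_{c_0\sigma}\}
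$$
cover $\Gamma$, and one of them contains a coset $\Gamma'h_0$ of an open subgroup. For this $\sigma$ and $\ell=h_0\ell_\sigma$, we get $c_0h\ell=hc_0\ell$ for all $h\in\Gamma'$. Consequently the maps $c_0h,\ hc_0:V_\sigma\to V_{c_0\sigma}$ send each line of the orbit $\Gamma'\ell$ to the same line.

This orbit is infinite by Serre's theorem, so the two maps differ by a scalar. They scale the Weil pairing by the same factor, so the scalar is $\pm1$. By continuity it is $1$ for $h$ near the identity. Thus $c_0:V_\sigma\to V_{c_0\sigma}$ commutes with an open subgroup of $\Gamma$.

By Faltings's isogeny theorem \cite{Fal83} and the absence of complex multiplication, $c_0=af$ for an isogeny $f:E^\sigma\to E^{c_0\sigma}$ and some $a\in\Q_p^\times$. Embed $\Qb$ in $\C$ so as to induce $c_0$. Then $c_0$ and $f$ both come from isomorphisms
$$
H_1(E^\sigma(\C),\Q)\longrightarrow H_1(E^{c_0\sigma}(\C),\Q),
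$$
so $a\in\Q$. But $af$ preserves the complex orientations and $c_0$ reverses them, a contradiction.
\end{proof}

\subsection{Semistability}
We now pass from the finite layers to $M$.

\begin{prop}\label{semistable}
Assume \textup{(Log)}. Then $\rk H=\rk\fX=r$, and every $\cA$-stable $\Lambda$-submodule $M'\subset M$ satisfies
$$
\rk(M'\cap H)\leq\tfrac12\rk M'.
$$
\end{prop}
\begin{proof}
Take $c$ and $t$ from Lemma~\ref{odd}, and let $n\geq t$. The function $\phi\bmod p^t$ factors through the primes of $F_n$, so its values partition $\cI=\Hom(F_n,\Qb)$. This partition satisfies the hypothesis of Lemma~\ref{logs}. The logarithm identifies $U_n\otimes\Qb_p$ with $\Qb_p^{\,\cI}$, and $B_n\otimes_L\Qb_p$ with $B$. Hence $\dim\fX_{n,L}=rg_n+1$ by \eqref{cft}. By (R1), Lemma~\ref{layers} and its proof, we get $\rk\fX=r$ and $\rk H=2r-r=r$.

The characteristic functions of the blocks belong to $\cA$, so $M'_n$ is the direct sum of its components in the blocks. Moreover, $(M'\cap H)_n\subset M'_n\cap B_n$ by \eqref{cft}. Lemma~\ref{logs} now gives
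$$
\dim(M'\cap H)_n\leq\tfrac12\dim M'_n.
$$
Divide by $g_n$, let $n\to\infty$, and apply Lemma~\ref{layers}.
\end{proof}

\section{Wronskian estimate}\label{estimate}
We bound the number of zeros of a module of forms from below, using semistability, and from above, using its degree. Differentiation makes the two bounds apply to the same module.

\subsection{Orders of vanishing}
Let $R_k=\Sym^k(T\otimes\cO)$ be the module of forms of degree $k$ in $x,y$. For a $\Lambda$-module $N$, write $N[k]=N\otimes_\cO R_k$, with the diagonal action. Put $\ell=x-\phi y$ and
$$
\Fil^mM[k]=\ell^mM[k-m]\qquad(0\leq m\leq k),
$$
with $\Fil^mM[k]=0$ for $m>k$. This is the closed span of the modules $M_u\otimes\ell(u)^mR_{k-m}$ for $u\in\Omega$. These are permuted by $G$, so $\Fil^mM[k]$ is a $\Lambda$-submodule.

Setting $x=z$ and $y=1$ identifies $M[k]$ with the polynomials in $z$ over $M$ of degree at most $k$. Let $m\geq1$ and $k\geq m-1$. Division by the monic polynomial $(z-\phi)^m$ gives isomorphisms of compact $\cO$-modules
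$$
M[k]/\Fil^mM[k]\simeq J_m:=M[z]/(z-\phi)^mM[z]\simeq\bigoplus_{i<m}Mz^i.
$$
Each $k$ thus gives $J_m$ a $\Lambda$-module structure. These structures differ, but they agree modulo $p$. Indeed, $G$ acts trivially on $R_k/pR_k$, so for every $k$ we have $J_m/pJ_m=(M/pM)^m$, with $G$ acting on the coefficients. By (R2),
\begin{equation}\label{filrank}
\rk\Fil^mM[k]=2r(k+1-m)\qquad(0\leq m\leq k+1).
\end{equation}

\begin{lemma}\label{jets}
Assume \textup{(Log)}. Let $H'\subset H$ be a submodule and let $m\geq1$. For all large $k$, the image of $H'[k]$ in $M[k]/\Fil^mM[k]$ has rank at least $2m\rk H'$.
\end{lemma}
\begin{proof}
Let $I_k\subset J_m$ be the saturation of this image, that is, the set of elements some $p$-power multiple of which lies in it. It is a submodule for the $k$-th structure, so it is closed, and it has the same rank as the image. We have $I_k+zI_k\subset I_{k+1}$.

The reductions $I_k/pI_k$ form an ascending chain of submodules of the Noetherian module $(M/pM)^m$. They are therefore constant for $k\geq k_0$, say. Then $I_k=I_{k_0}+p^aI_k$ for all $a$, and $I_k=I_{k_0}$ because $I_{k_0}$ is closed. Call this module $I$. It is closed, saturated and stable under $z$.

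We claim that $I$ is stable under $\cA$. Let $1_D\in\cA$ be the characteristic function of an open and closed subset of $\phi(\Omega)$. Polynomials are dense in the continuous $L$-valued functions on a compact subset of $L$ \cite{Kap50}, so there is $f\in L[z]$ with $f(\phi)\in1_D+p\cA$. In the Banach algebra $\cA_L[z]/(z-\phi)^m$ we have $f(z)=f(\phi)+\nu$ with $\nu^m=0$. Hence
$$
f(z)^{p^a}=\sum_{i<m}\binom{p^a}{i}f(\phi)^{p^a-i}\nu^i\longrightarrow1_D\qquad(a\to\infty),
$$
since $\binom{p^a}{i}\to0$ for $0<i<m$. The space $I_L$ is $p$-adically closed and stable under $f(z)$, so it is stable under $1_D$. As $I$ is saturated and the functions $1_D$ span a dense submodule of $\cA$, the claim follows.

Let $M'\subset M$ be the saturation of the closed span of $\cA H'$. It is stable under $G$ and under $\cA$, so $\rk M'\geq2\rk H'$ by Proposition~\ref{semistable}. By the claim, $I$ contains $\bigoplus_{i<m}M'z^i$. Thus $I/pI$ contains $(M'/pM')^m$, and (R2) gives $\rk I_k\geq m\rk M'$ for $k\geq k_0$.
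\end{proof}

\subsection{Osculating modules}
From here to the end of the section we invert $p$, which does not change ranks, and we omit the subscript $L$. For a submodule $P\subset H[k]$ and $d\geq k$, put
$$
P_d=R_{d-k}P\subset H[d],\qquad\partial P=\partial_xP+\partial_yP\subset H[k-1].
$$
Multiplication by $x$ and differentiation by $x$ do not commute with $G$. Nevertheless $P_d$ and $\partial P$ are submodules, since they are the images of equivariant maps defined on $R_{d-k}\otimes P$ and $R_1^\vee\otimes P$. The first lemma attaches a generic rank $\rho(P)$ to the forms in $P$.

\begin{lemma}\label{hilbert}
There is an integer $\rho(P)\geq0$ such that $\rk P_d=\rho(P)d+O(1)$ as $d\to\infty$, and
$$
\rk P_d\geq\rho(P)(d-k+1)\qquad\text{for all }d\geq k.
$$
\end{lemma}
\begin{proof}
Set $P_{k-1}=0$. For $d\geq k$, consider the Koszul complex
$$
{\textstyle\bigwedge^2}R_1\otimes P_{d-1}\longrightarrow R_1\otimes P_d\longrightarrow P_{d+1},
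$$
whose first map sends $(x\wedge y)\otimes a$ to $x\otimes ya-y\otimes xa$. The first map is injective and the second is surjective. By (R3), $\rk P_{d+1}+\rk P_{d-1}\leq2\rk P_d$. The integers $\rk P_d-\rk P_{d-1}$ are therefore non-increasing. They cannot become negative, since ranks are non-negative. Their eventual value $\rho(P)$ has both properties.
\end{proof}

\begin{lemma}\label{osculating}
Let $P\subset H[k]$ have positive rank, and let $H'=\partial^kP\subset H$. Then $P\subset H'[k]$, and there is an integer $i$ with $0\leq i\leq\min(k,\rk H'-1)$ such that $\rho(\partial^iP)=\rk H'$.
\end{lemma}
\begin{proof}
Write $P^i=\partial^iP$ and $\rho_i=\rho(P^i)$ for $0\leq i\leq k$, and put $P^{-1}=0$ and $\rho_{-1}=0$. Euler's identity gives $P^i\subset R_1P^{i+1}$ for $i<k$. So for $d\geq k$ we have
$$
P^0_d\subset P^1_d\subset\dots\subset P^k_d=H'[d].
$$
In particular, $\rho_0\leq\dots\leq\rho_k=\rk H'$, and $\rk H'\geq1$.

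We claim that $\partial(P^i_{d+1})=P^{i+1}_d$ for $0\leq i<k$ and $d\geq k$. Let $a\in P^i$, and let $f$ be a form such that $fa$ has degree $d+1$. The Leibniz rule
$$
\partial_x(fa)=f\,\partial_xa+(\partial_xf)a
$$
and its analogue for $y$ give the inclusion from left to right. For the other inclusion, it suffices by the same rule to see that every $b\in P^i_d$ lies in $\partial(P^i_{d+1})$. This follows from $(d+2)b=\partial_x(xb)+\partial_y(yb)$.

For $0\leq i<k$, differentiation therefore induces a surjection
$$
R_1^\vee\otimes\bigl(P^i_{d+1}/P^{i-1}_{d+1}\bigr)\longrightarrow P^{i+1}_d/P^i_d.
$$
Comparing ranks as $d\to\infty$ gives $\rho_{i+1}-\rho_i\leq2(\rho_i-\rho_{i-1})$. So once an increment vanishes, all later ones do. The integers $0=\rho_{-1},\rho_0,\rho_1,\dots$ thus increase strictly until they reach $\rk H'$, which happens at an index $i\leq\rk H'-1$.
\end{proof}

\subsection{Comparing degree and zeros}
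Put $\cS(k,m)=H[k]\cap\Fil^mM[k]$.

\begin{theorem}\label{wronskian}
Assume \textup{(Log)}. If $2m\geq k+r$, then $\cS(k,m)$ has rank zero.
\end{theorem}
\begin{proof}
Suppose that $P=\cS(k,m)$ has positive rank. Take $H'$ and $i$ from Lemma~\ref{osculating}, and put $\rho=\rk H'$. Then $1\leq\rho\leq r$ and $i\leq\min(k,r-1)$. We will show that $2m\leq k+i$, which implies $2m<k+r$. This is clear if $m\leq i$, so assume that $m>i$.

The Leibniz rule shows that $\partial\Fil^a\subset\Fil^{a-1}$ for $a\geq1$. Hence, for $d\geq k$,
$$
(\partial^iP)_d\subset H'[d]\cap\Fil^{m-i}M[d].
$$
The module $\partial^iP$ lies in degree $k-i$ and has generic rank $\rho$. By Lemma~\ref{hilbert}, the image of $H'[d]$ in $M[d]/\Fil^{m-i}M[d]$ has rank at most
$$
\rho(d+1)-\rho(d-k+i+1)=\rho(k-i).
$$
By Lemma~\ref{jets}, this image has rank at least $2\rho(m-i)$ for large $d$. Therefore $2(m-i)\leq k-i$.
\end{proof}

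\section{Selmer groups and their ranks}\label{selmer}
We first express the growth of the Bloch--Kato Selmer groups in terms of $X(W)$. For negative weights, the rank of $X(W)$ is then read off from Theorem~\ref{wronskian}. Global duality gives the remaining weights.

\subsection{From the tower to the finite layers}\label{control}
Let $W=\Sym^kV(j)$. For $u\in\Omega$, the subspaces $(V_u^+)^a\Sym^{k-a}V$ form a filtration of $\Sym^kV$, and inertia acts on the $a$-th graded piece by $\chi_{\mathrm{cyc}}^a$. Let $W_u^+\subset W$ be the step whose graded pieces are those on which inertia acts by positive powers of $\chi_{\mathrm{cyc}}$. Its dimension is
$$
d^+(W)=\max\bigl(0,\min(k+j,\,k+1)\bigr).
$$
Since $2(k+j)-(k+1)=-w-1$, we have $e(W)=\max\bigl(0,d^+(W)-\frac{k+1}2\bigr)$.

Let $\mathcal T=\Sym^kT(j)$ and $A=W/\mathcal T$, and let $A_u^+$ be the image of $W_u^+$ in $A$. Let $F_S$ be the maximal extension of $F$ unramified outside $S$. Greenberg's Selmer group is
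$$
\Sel(F_\infty,A)=\ker\Bigl(H^1(F_S/F_\infty,A)\longrightarrow\prod_{u\in\Omega}H^1(F_{\infty,u},A/A_u^+)\Bigr),
$$
and $X(W)$ is its Pontryagin dual. We impose no condition at the other primes above $S$; the next proposition shows that the rank does not depend on $S$. The group $\Gal(F_S/F_\infty)$ acts trivially on $A$. So $\Sel(F_\infty,A)$ consists of the continuous homomorphisms $\fX_\infty\to A$ which send the decomposition group at each $u\in\Omega$ into $A_u^+$.

\begin{prop}\label{growth}
We have $\dim H^1_f(F_n,W)=g_n\rk X(W)+O(p^{3n})$.
\end{prop}
\begin{proof}
The space $\Hom(X(W)_{G_n},\Q_p)$ consists of the continuous $G_n$-equivariant maps $\fX_\infty\to W$ which send the decomposition group at each $u\in\Omega$ into $W_u^+$. Let $\Sigma_n\subset H^1(F_S/F_n,W)$ be its preimage under restriction to $F_\infty$. By inflation--restriction, \eqref{lazard} and (R1),
$$
\dim\Sigma_n=g_n\rk X(W)+O(p^{3n}).
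$$
Both $\Sigma_n$ and $H^1_f(F_n,W)$ are cut out of $H^1(F_S/F_n,W)$ by conditions at the $O(p^{3n})$ finite primes above $S$. It suffices to show that at each such prime the intersection of the two conditions has bounded codimension in both. Let $K$ be the completion of $F_n$ at the prime. If the prime does not divide $p$, this is clear, because $\dim H^1(K,W)\leq2\dim W$.

Suppose that it divides $p$, and let $Z$ be the image of $H^1(K,W^+)$ in $H^1(K,W)$. The condition defining $\Sigma_n$ is that the image in $H^1(K,W/W^+)$ be inflated from a decomposition group in $G_n$. By \eqref{lazard}, it contains $Z$ with bounded codimension.

By the local Euler characteristic formula and \cite[Corollary~3.8.4]{BK90}, each of
$$
H^1(K,W^+),\qquad H^1_f(K,W^+),\qquad H^1_f(K,W)
$$
has dimension $[K:\Q_p]d^+(W)+O(1)$. The map $H^1(K,W^+)\to H^1(K,W)$ has kernel of dimension at most $\dim W$. So the image of $H^1_f(K,W^+)$ has bounded codimension both in $Z$ and in $H^1_f(K,W)$, as required.
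\end{proof}

\subsection{Rank formula}
We can now prove the main result.

\begin{theorem}\label{main}
Assume \textup{(Log)}. There is an integer $s(W)$ with $0\leq s(W)\leq r^2$ such that
\begin{align*}
\rk X(W)&=e(W)[F_1:\Q]+s(W),\\
\dim_{\Q_p}H^1_f(F_n,W)&=e(W)[F_n:\Q]+s(W)[F_n:F_1]+O(p^{3n}).
\end{align*}
Moreover, $s(W)=0$ whenever $|w+1|\geq r-1$.
\end{theorem}
\begin{proof}
Define $s(W)$ by the first formula. The second then follows from Proposition~\ref{growth}.

Suppose first that $w\leq-1$, and put $m=d^+(W)$. Then $2m-k-1=2e(W)\geq0$. The Weil pairing identifies $W^\vee$ with $\Sym^kV(-k-j)$. Under this identification, the annihilator of $W_u^+$ is the step of dimension $k+1-m$, which is the space of forms divisible by $(V_u^+)^m$. By the description of $\Sel(F_\infty,A)$ above, $X(W)_L$ is a twist by a character of the cokernel of
$$
(\Fil^mM[k])_L\longrightarrow\fX[k]_L.
$$
The kernel of this map is $\cS(k,m)_L$. By (R3), \eqref{filrank} and Proposition~\ref{semistable},
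$$
\rk X(W)=r(k+1)-2r(k+1-m)+\rk\cS(k,m)=2r\,e(W)+\rk\cS(k,m).
$$
Thus $s(W)=\rk\cS(k,m)\geq0$. This is zero if $m=k+1$. Otherwise $2m-k=-w$, and Theorem~\ref{wronskian} gives $s(W)=0$ for $-w\geq r$, that is, for $|w+1|\geq r-1$.

In general, $\cS(k,m+\lfloor r/2\rfloor)$ has rank zero by Theorem~\ref{wronskian}, because $2m\geq k+1$. Each quotient $\cS(k,a)/\cS(k,a+1)$ embeds in $\Fil^aM[k]/\Fil^{a+1}M[k]$, which has rank at most $2r$. Hence $s(W)\leq2r\lfloor r/2\rfloor\leq r^2$.

Now suppose that $w\geq0$. The representation $W'=W^\vee(1)=\Sym^kV(1-k-j)$ has weight $w'=-2-w\leq-2$. We have $|w'+1|=|w+1|$ and $d^+(W')=k+1-d^+(W)$. The field $F_n$ is totally imaginary, and $W$ and $W'$ have no invariants over it. The Poitou--Tate formula for Bloch--Kato Selmer groups \cite[II.2.2]{FP94} therefore reads
\begin{align*}
\dim H^1_f(F_n,W)-\dim H^1_f(F_n,W')&=\bigl(d^+(W)-\tfrac{k+1}2\bigr)[F_n:\Q]\\
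&=\bigl(e(W)-e(W')\bigr)[F_n:\Q].
\end{align*}
Dividing by $g_n$ and letting $n\to\infty$ gives $s(W)=s(W')$. The assertions for $W$ follow from those for $W'$.
\end{proof}

When $F_1$ has small degree, the strip is empty or contains only the centre.

\begin{cor}\label{small}
Assume \textup{(Log)}.
\begin{enumerate}[(i)]
\item If $p=3$ and $F(E[3])=\Q(\mu_3)$, then $s(W)=0$ for all $k$ and $j$. In particular, the $3^\infty$-Selmer group of $E$ over $F_\infty$ is cotorsion, and $\operatorname{rank}E(F_n)=O([F_n:\Q]^{3/4})$.
\item If $[F(E[p]):\Q]=4$, then $s(W)=0$ whenever $w\neq-1$.
\end{enumerate}
\end{cor}
\begin{proof}
Here $r=1$ and $r=2$ respectively. For $W=V$ we have $e(V)=0$. The classical Selmer group over $F_\infty$ is contained in $\Sel(F_\infty,E[p^\infty])$ by \cite{CG96}, and $E(F_n)\otimes\Q_p$ embeds in $H^1_f(F_n,V)$.
\end{proof}

Part (ii) applies to $X_0(11)$ at $p=5$, and part (i) applies to $X_0(14)$. The modular curve of full level $3$ is a rational curve over $\Q(\mu_3)$, and good ordinary reduction is a $3$-adically open condition on its points. So part (i) applies to non-CM curves over $\Q(\mu_3)$ with infinitely many different $j$-invariants.

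\end{document}
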